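\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\db}{\bar\partial_b}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\XX}{\mathcal X}
\newcommand{\VV}{\mathsf V}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Im}
\DeclareMathOperator{\Sing}{Sing}

\title[Quantization and CR reduction in higher degrees]
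{Quantization and CR Reduction in Higher Kohn--Rossi Degrees:
an Abelian--Nonabelian Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let a compact Lie group $G$ act on a compact CR manifold, freely on the zero level of the moment map. Suppose that the Levi form is positive near that level and arbitrary elsewhere. Hsiao, Huang, Ma and Marinescu proved that the CR Guillemin--Sternberg map is an isomorphism on functions when the reduction is embeddable of dimension at least three. We determine how far this extends to Kohn--Rossi cohomology. If the reduction has dimension $2m+1$, the map is always surjective in degrees below $m$ and injective in degrees at most one. If the identity component of $G$ is abelian, the map identifies the invariant cohomology, in every degree except the top one, with the Dolbeault cohomology of a resolved Stein filling of the reduction. For every connected nonabelian $G$, injectivity can fail in degree two, even when the reduction is a standard sphere. One-dimensional reductions are included.
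\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

We determine in which cohomological degrees the canonical Cauchy--Riemann (CR) Guillemin--Sternberg map is an isomorphism. Let a compact Lie group $G$ act on a compact CR manifold $X$, with zero moment level $Y$ and reduction $X_G=Y/G$. Hsiao--Huang--Ma--Marinescu \cite[Theorem~1.2]{HHMM} showed that restriction to $Y$ identifies the invariant CR functions on $X$ with the CR functions on $X_G$, provided that $X_G$ is embeddable and has dimension at least three. Their theorem needs Levi positivity only near $Y$. We prove that, with no condition away from $Y$, it extends to higher Kohn--Rossi cohomology for all torus actions. For nonabelian groups it extends to degree one, and in general no further.

The main tool is an invariant CR map $f$ from $X$ onto a Stein space $\overline V$ with boundary $X_G$. Outside finitely many fibres, $f$ makes $(X\setminus Y)/G$ a sphere bundle over $V$. The difficulty lies in the remaining fibres, near which no K\"ahler metric or convexity is given. For a torus, we compute the direct images of the sheaf of invariant CR functions across these fibres by flattening and nearby cycles, and then apply the Grauert--Riemenschneider theorem on $V$. For a nonabelian group, such a fibre can contain a circle bundle over a flag variety, whose cohomology is invisible from $Y$.

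For a positive line bundle on a compact K\"ahler manifold, Guillemin--Sternberg \cite{GS} proved that quantization commutes with reduction on holomorphic sections. Teleman, Braverman and Zhang \cite{Teleman,Braverman,Zhang} treated all Dolbeault degrees, using global positivity. In CR geometry, Hsiao--Huang \cite{HH} compared the components of large weight for a transversal circle action, also in higher degree when the Levi form is nondegenerate. Galasso--Hsiao \cite{GH} treated high tensor powers on torsion-free CR manifolds. Without transversal symmetry, Hsiao--Ma--Marinescu \cite{HMM} proved that the map on functions is Fredholm, and \cite{HHMM} removed its kernel and cokernel.

We use the theorem of \cite{HHMM} in degree zero, and we borrow from that paper the use of local complex quotients and of powers of peak functions. Our degree-one argument is in the spirit of Mumford's use of line bundles in \cite{Mumford}. The computation of direct images is modelled on Steenbrink's \cite{Steenbrink}, the splitting in Lemma~\ref{lem:modif} is that of \cite{Kovacs}, and the final depth argument uses the dual form of Grauert--Riemenschneider vanishing, as in \cite{HO}.

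We now fix the hypotheses. Let $(X,T^{1,0}X)$ be a compact connected orientable CR manifold of hypersurface type and dimension $2n+1$. Denote its Levi distribution by $(HX,J)$, and choose a real one-form $\omega_0$ with kernel $HX$. Let $G$ have Lie algebra $\g$ and dimension $d$, and let $\xi_X$ be the vector field induced by $\xi\in\g$. Put
\[
 \langle\mu,\xi\rangle=\omega_0(\xi_X),\qquad Y=\mu^{-1}(0),\qquad X_G=Y/G,\qquad m=n-d.
\]

\begin{assumption}\label{ass}
We have $n\ge2$ and $d\ge1$. The group $G$ preserves $J$ and $\omega_0$, and acts freely on $Y\ne\varnothing$. The Levi form is positive definite near $Y$.
\end{assumption}

This is \cite[Assumption~1.1(i)]{HHMM} with $Y\neq\varnothing$. We omit finite groups, for which descent is an isomorphism of complexes. The reduction $X_G$ is a strictly pseudoconvex CR manifold of dimension $2m+1\ge1$, and is a union of circles if $m=0$.

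Let $\Omega^{0,q}(X)$ be the space of smooth sections of $\Lambda^q(T^{0,1}X)^*$. The cohomology $H^q_b(X)$ of $(\Omega^{0,\bullet}(X),\db)$ is the Kohn--Rossi cohomology. The bundle $T^{0,1}X\cap\CC TY$ is the pullback of $T^{0,1}X_G$. Restricting invariant forms to this bundle therefore defines a chain map $\sigma$, and maps
\[
 \sigma^q:H^q_b(X)^G\longrightarrow H^q_b(X_G).
\]
The map $\sigma^0$ is the map of \cite{HHMM} on smooth functions.

Suppose that $X_G$ is the smooth boundary of a normal Stein space $V$ with finitely many singular points. We write $A^\infty(V)$ for the holomorphic functions that are smooth up to the boundary, $\wt V$ for a resolution of $V$, and $\VV=\wt V\cup X_G$. Let $H^q(\VV)$ be the Dolbeault cohomology of $(0,q)$-forms smooth up to the boundary, and let
\[
 \varrho^q:H^q(\VV)\longrightarrow H^q_b(X_G)
\]
be the boundary restriction.

\begin{theorem}[The canonical map in all degrees]\label{thm:main}
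Under Assumption~\ref{ass}, $X_G$ bounds a connected normal Stein space $V$ of dimension $m+1$ such that $\sigma^0$ is an isomorphism onto the boundary values of $A^\infty(V)$. Moreover, the following hold.
\begin{enumerate}
\item[(a)] The map $\sigma^q$ is surjective for $q<m$ and injective for $q\le1$.
\item[(b)] If the identity component of $G$ is abelian, then $\sigma^q$ is injective and $\Ran\sigma^q=\Ran\varrho^q$ for every $q<n$. Explicitly,
\begin{equation}\label{eq:main}
 H^q_b(X)^G\simeq
 \begin{cases}
 H^q_b(X_G),&0\le q<m,\\
 H^m(\VV),&q=m,\\
 0,&m<q<n.
 \end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

For $m\ge1$, the dimension of $H^m(\VV)$ is the sum of the geometric genera of the singular points of $V$. Since $H^m_b(X_G)$ is then infinite-dimensional, $\sigma^m$ is never surjective. For $m=0$, the theorem identifies the correct target in the case excluded from \cite{HHMM}: it is the boundary algebra of a connected Riemann surface. The annulus found in \cite[\S~5.2]{HHMM} is an instance.

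One would like (b) to hold for every group. This is false, and the bound $q\le1$ in (a) is optimal for each connected nonabelian group.

\begin{theorem}[Failure from degree two on]\label{thm:counter}
Let $G$ be a compact connected nonabelian Lie group. Let $m\ge1$, $2\le q\le m+1$ and $e\ge1$. There is a CR manifold $X$ satisfying Assumption~\ref{ass} such that $X_G$ is the standard sphere $S^{2m+1}$ and
\[
 \dim\Ker\sigma^q\ge\binom{e}{q-1}.
\]
\end{theorem}

Thus, for connected $G$, the map $\sigma^q$ is bijective for all $X$ and all $q<m$ \emph{if and only if $G$ is abelian}. The examples are not pseudoconvex. We do not examine which global convexity conditions restore injectivity, and we do not treat non-free actions on $Y$.

The following application extends \cite[Theorem~1.4]{HHMM} to higher degrees. It requires no K\"ahler metric on $M$.

\begin{corollary}[Holomorphic quantization]\label{cor:line}
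Let $G$ act holomorphically on a compact connected complex manifold $M$ and on a Hermitian holomorphic line bundle $L$, preserving the metric. Suppose that $G$ acts freely on the nonempty zero level $P$ of the Kostant moment map, and that $L$ has positive curvature near $P$. Put $M_G=P/G$ and $L_G=(L|_P)/G$. For all $k,q\ge0$, the canonical map
\[
 H^q(M,L^k)^G\longrightarrow H^q(M_G,L_G^k)
\]
is surjective. It is bijective if $q\le1$, or if the identity component of $G$ is abelian.
\end{corollary}

Section~\ref{sec:prelim} constructs the map $f$. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:hol} deduces Corollary~\ref{cor:line}. Section~\ref{sec:examples} constructs the examples of Theorem~\ref{thm:counter}.

\section{Geometric and analytic preliminaries}\label{sec:prelim}

Assumption~\ref{ass} is in force in this section and the next. We put $X^\circ=X\setminus Y$ and $\C=H^0_b(X)^G$. All metrics are invariant, and $\g^*$ is identified with $\g$.

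\subsection{CR reduction and invariant Hodge theory}

By \cite[\S~2]{HMM}, zero is a regular value of $\mu$, and
\begin{equation}\label{eq:split}
 TX|_Y=TY\oplus J\g_Y,\qquad HX|_Y=T^HY\oplus\g_Y\oplus J\g_Y .
\end{equation}
Here $\g_Y$ is tangent to the orbits, and $T^HY\subset TY$ is $J$-invariant and projects isomorphically onto $HX_G$.

By \cite[Lemma~3.6]{HHMM}, each point of $X^\circ$ has a \emph{local complex quotient}. This is a submersion from a neighborhood onto a domain $D\subset\CC^n$, whose fibres are flow lines of some $\xi_X$, and which maps $T^{0,1}X$ isomorphically to $T^{0,1}D$. Invariant forms descend to $D$, and $\db$ becomes $\bar\partial$. In particular, invariant CR functions on $X^\circ$ obey the identity theorem and the maximum principle.

We shall also use twisted complexes. Let $E$ be the trivial line bundle, with $G$ acting on the fibre by a character, and with differential $\bar\partial_E=\db+\alpha\wedge$, where $\alpha$ is a closed invariant $(0,1)$-form.

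\begin{lemma}[Hodge decomposition]\label{lem:hodge}
Let $1\le q<n$. On smooth invariant $E$-valued $(0,q)$-forms one has $1=\Box_E\mathcal N+\mathcal H$, where $\mathcal N$ is continuous in the $C^\infty$ topology and the harmonic projection $\mathcal H$ has finite rank. In particular, $H^q_b(X)^G$ is finite-dimensional and is represented by harmonic forms.
\end{lemma}
\begin{proof}
Let $L_j$ be the Lie derivatives along an orthonormal basis of $\g$. For all smooth $E$-valued $(0,q)$-forms,
\[
 \|u\|_{1/2}^2\le C\Bigl(\|\bar\partial_Eu\|^2+\|\bar\partial_E^*u\|^2+\sum_j\|L_ju\|^2+\|u\|^2\Bigr).
\]
For forms supported near $Y$, this is Kohn's estimate \cite[Ch.~V]{FK}. On $X^\circ$ the system on the right is elliptic, because the characteristic set of $\Box_E$ is $\RR\omega_0$ and $\mu\ne0$. A partition of unity gives the global estimate. By \cite{KN}, the operator $\Box_E+\sum L_j^*L_j$ has a finite-dimensional smooth kernel and a Green operator that is continuous on $C^\infty$. It commutes with $G$ and equals $\Box_E$ on invariant forms.
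\end{proof}

\subsection{Invariant CR functions near the zero level}

Fix $p\in X_G$, and let $O\subset Y$ be the corresponding orbit. Near $p$, the space $X/G$ is a manifold of dimension $2n+1-d$. The bundle $T^{0,1}X$ projects onto an involutive bundle $\mathcal V$ of rank $n$, whose annihilator has rank $m+1$.

Consider smooth maps $\zeta:(X/G,p)\to(\CC^{m+1},0)$ whose components have linearly independent differentials at $p$. We call $\zeta$ a \emph{formal chart} if $\db\zeta$ vanishes to infinite order at $p$, and a \emph{chart} if $\db\zeta=0$. Formal charts exist by the formal Frobenius theorem and Borel's lemma. For the same reason, $E$ has an invariant section near $O$ that does not vanish on $O$ and is CR to infinite order along $O$.

\begin{lemma}[Fold normal form]\label{lem:fold}
A formal chart $\zeta$ embeds a neighborhood of $p$ in $X_G$ as a real hypersurface. This hypersurface has a strictly plurisubharmonic defining function $r$ such that $r\circ\zeta$ is critical at $p$, with negative semidefinite Hessian whose kernel is $T_pX_G$.

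If $\zeta$ is a chart, there are real coordinates $(\zeta',r)$ on $\CC^{m+1}$ and $(\zeta',t)$ on $X/G$, with $t\in\RR^d$, in which
\begin{equation}\label{eq:fold}
 X_G=\{t=0\},\qquad \zeta(\zeta',t)=(\zeta',-|t|^2).
\end{equation}
Where $t\ne0$, every invariant CR function is locally a holomorphic function of $\zeta$.
\end{lemma}
\begin{proof}
Along $Y$ we have $d\zeta(J\xi_X)=i\,d\zeta(\xi_X)=0$, up to terms that are flat at $O$. By \eqref{eq:split}, the $d\zeta_j$ remain independent on $X_G$, so $\zeta|_{X_G}$ is an immersion. For any defining function $r$ of its image, $r\circ\zeta$ is critical at $p$, and $T_pX_G$ lies in the kernel of its Hessian.

Put $\theta=\zeta^*\bar\partial r$. For a section $Z$ of $T^{1,0}X$, Cartan's formula gives, on $O$,
\begin{equation}\label{eq:hess}
 Z\overline Z(r\circ\zeta)=\theta([Z,\overline Z])+\partial\bar\partial r\bigl(d\zeta Z,\overline{d\zeta Z}\bigr).
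\end{equation}
On $O$ the form $\theta$ is a nonzero multiple of $\omega_0$. Hence $\theta([Z,\overline Z])$ is a definite Hermitian form. Choose the sign of $r$ so that it is negative.

If $Z$ is tangent to $Y$, the left side of \eqref{eq:hess} vanishes. Thus $\partial\bar\partial r$ is positive on the complex tangent space, and replacing $r$ by $r+Cr^2$ makes $r$ strictly plurisubharmonic near $0$. If $Z=\xi_X-iJ\xi_X$ at a point of $O$, then $d\zeta Z=0$ there, and \eqref{eq:hess} says that the Hessian is negative on $J\xi_X$. This proves the first assertion.

For a chart, the same holds at all nearby points of $X_G$, and the Morse lemma with parameters gives \eqref{eq:fold}. Finally, $\zeta$ is a submersion where $t\neq0$, and $\mathcal V$ is the annihilator of the $d\zeta_j$.
\end{proof}

The next lemma is Boutet de Monvel's construction \cite{BdM}, carried out on $X/G$.

\begin{lemma}[Existence of CR sections]\label{lem:sections}
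Each bundle $E$ as above has a smooth invariant CR section that does not vanish on $O$. There is also an invariant CR map $f_0:X\to\CC^{N_0}$ that embeds $X_G$, satisfies $f_0^{-1}(f_0(Y))=Y$, and provides a chart at every point of $X_G$.
\end{lemma}
\begin{proof}
Take a formal chart $\zeta$. The Taylor expansion of $r$ gives a holomorphic polynomial $P$ with $P(0)=0$ and $\operatorname{Re}P\ge c|\zeta|^2-r$ near $0$. By Lemma~\ref{lem:fold}, $\phi=P\circ\zeta$ satisfies $\operatorname{Re}\phi\ge c'\operatorname{dist}(\cdot,O)^2$ near $O$.

Let $s$ be an invariant local section that is CR to infinite order along $O$. Let $\chi$ be an invariant cutoff with small support, equal to one near $O$, and put $s_k=\chi se^{-k\phi}$. Then $\bar\partial_Es_k\to0$ in $C^\infty$. By Lemma~\ref{lem:hodge} with $q=1$, the sections $s_k-\bar\partial_E^*\mathcal N\bar\partial_Es_k$ are CR, and their difference from $s_k$ tends to zero in $C^\infty$. This proves the first assertion.

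Now take $E$ untwisted. The choices $s=\zeta_j$ give a chart at $p$ with components in $\C$. The choice $s=1$ gives elements of $\C$ that separate $O$ from any other given orbit in $X$. By \eqref{eq:fold}, a chart takes its value at a nearby point of $X_G$ at no other nearby point of $X/G$. Compactness of $X_G\times X/G$ now gives $f_0$.
\end{proof}

Charts thus exist, and \eqref{eq:fold} has the following consequence:
\begin{equation}\label{eq:uc}
 \text{an invariant CR function near $O$ that vanishes on $Y$ vanishes near $O$.}
\end{equation}
Indeed, its restriction to the set $\{t\in\RR_{>0}t_0\}$, for any $t_0\neq0$, is a holomorphic function on $\{r<0\}$ with boundary value zero.

\subsection{The complex collar}

\begin{lemma}\label{lem:collar}
There is a complex manifold $\U$ with a holomorphic $G$-action that contains $X^\circ$ as an invariant CR hypersurface. There is an equivariant retraction $R:\U\to X^\circ$ whose fibre over $x$ is an integral curve of $J\xi_\U$, with $\xi=\mu(x)$. Equivariant CR maps into representations extend holomorphically to $\U$, and an invariant CR function $u$ extends as $u\circ R$.
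\end{lemma}
\begin{proof}
Let $\mathcal M=G^\CC\times_GX^\circ$. The bundle $T^{0,1}G^\CC\oplus T^{0,1}X$ descends to an involutive bundle $\mathcal W$ on $\mathcal M$, invariant under $G^\CC$. The quotient $\CC T\mathcal M/\mathcal W$ has rank $n+1$. Put
\[
 \U=\bigl\{[\exp(it\mu(x)),x]:x\in X^\circ,\ |t|<\varepsilon(x)\bigr\},
\]
with $\varepsilon$ a small positive invariant function, and let $R$ be the projection to $x$.

At $t=0$, the real-linear map $T\U\to\CC T\mathcal M/\mathcal W=\CC T_xX/T^{0,1}_xX$ sends $T_xX$ onto a real hyperplane. It sends $\partial_t$ to $\pm i\xi_X(x)$, with $\xi=\mu(x)$. This vector is outside the hyperplane, since $\omega_0(\xi_X)=|\mu(x)|^2\ne0$. The map is therefore bijective on $\U$ if $\varepsilon$ is small. The annihilator of $\mathcal W$ then restricts to the $(1,0)$-forms of an almost complex structure on $\U$, which is integrable because $\mathcal W$ is involutive.

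The fibres of $R$ are flow lines of $i\xi\in\g^\CC$, hence of $\pm J\xi_\U$. An equivariant CR map $F$ extends by $[g,x]\mapsto gF(x)$.
\end{proof}

We use the same letter for an invariant CR map and its extension to $\U$. An analytic set preserved by the real flow of a holomorphic vector field is preserved by its complex flow. Hence
\begin{equation}\label{eq:saturated}
 \text{each irreducible component of an invariant analytic set in $\U$ is a union of fibres of $R$.}
\end{equation}

\subsection{The map to the Stein filling}

We state the imported results. The first is the smooth part of \cite[Theorem~1.2]{HHMM}.

\begin{theorem}[Hsiao--Huang--Ma--Marinescu]\label{thm:HHMM}
If $m\ge1$ and $X_G$ is CR embeddable, then $X_G$ is connected and $\sigma^0:\C\to H^0_b(X_G)$ is bijective.
\end{theorem}

A compact connected embeddable strictly pseudoconvex CR manifold of dimension $2m+1\ge3$ bounds a unique normal Stein space $V$ with finitely many singular points. Its smooth CR functions are the boundary values of $A^\infty(V)$. See \cite{HL,KR,HN} and \cite[\S~3.3]{HHMM}. The following classical facts hold for such a $V$, and also for the interior of a compact connected bordered Riemann surface, where $m=0$.

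\begin{enumerate}
\item[(F1)] $\overline V$ is a polynomially convex subset of a slightly larger Stein space $V^+$, which is closed in some $\CC^N$. Each $p\in\partial V$ has a peak function $h_p$, holomorphic near $\overline V$, with $h_p(p)=1$ and $|h_p|<1$ on $\overline V\setminus\{p\}$.
\item[(F2)] For $q\ge1$, the group $H^q(\VV)\simeq H^q(\wt V,\OO)$ is finite-dimensional, is represented by harmonic forms, and is independent of the resolution. It vanishes for $q>m$. See \cite{FK}.
\item[(F3)] $H^j_c(\wt V,\OO)=0$ for $j\le m$. The map $\varrho^q$ is bijective for $q<m$ and injective for $q=m$.
\end{enumerate}
Statement (F3) follows from the vanishing of $H^i(\wt V,K_{\wt V})$ for $i\ge1$ \cite{GR}, by Serre duality and by Kohn--Rossi duality; see \cite{KR}, \cite[Ch.~V]{FK} and \cite{Yau}.

\begin{proposition}\label{prop:f}
There are such a space $V$ with boundary $X_G$, a smooth invariant CR map $f:X\to\overline V$, and a finite set $A\subset V$ containing $\Sing V$, with the following properties.
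\begin{enumerate}
\item[(i)] The map $f$ induces the identity on $X_G$, and $f^{-1}(X_G)=Y$.
\item[(ii)] Over $V\setminus A$, the map $f$ is a submersion, $G$ acts freely, and $X^\circ/G$ is a fibre bundle with fibre $S^{d-1}$. Invariant CR functions there are locally holomorphic functions of $f$.
\item[(iii)] The map $f^*:A^\infty(V)\to\C$ is bijective.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Suppose first that $m\ge1$. By Lemma~\ref{lem:sections}, Theorem~\ref{thm:HHMM} applies. Lift the coordinates of $\CC^N$ from $X_G$ to $X$ to obtain $f:X\to\CC^N$. If $u\in\C$ attains its maximum modulus in $X^\circ$, then it is constant on a component of $X^\circ$. The closure of that component contains a component of $Y$. Thus $\max_X|u|=\max_Y|u|$, and $f(X)\subset\overline V$ by polynomial convexity. If $f(x)=p\in X_G$ with $x\in X^\circ$, the same argument for $h_p\circ f$ makes $f$ constant on a component of $Y$. This is absurd.

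Now let $m=0$. Then $d=n\ge2$, so $X^\circ$ and $\U$ are connected. Near $Y$, the map $\g^\CC\to T\U$ is injective, so $f_0$ has generic rank one on $\U$. The map $f_0:X^\circ\to\CC^{N_0}\setminus f_0(Y)$ is proper, and its holomorphic extension to $\U$ has the same image. That extension is therefore semi-proper. By Kuhlmann's theorem that the image of a semi-proper holomorphic map is analytic \cite{Kuhlmann}, the image is an irreducible curve.

The fibres of \eqref{eq:fold} are connected. Hence, near $Y$, every invariant CR function is a holomorphic function of a chart on $\{r<0\}$. It is smooth up to $\{r=0\}$ by Whitney's theorem on even functions. Thus, near $f_0(Y)$, the curve is a smooth collar of $X_G$. Its normalization $V$ is the interior of a compact connected bordered Riemann surface, and $f_0$ lifts to the required map $f$.

(ii) Let $\Sigma\subset\U$ be the set where $f$ takes a singular value of $V$, or $df$ has rank less than $m+1$, or $\g^\CC\to T\U$ is not injective. It is an invariant analytic set, and $\Sigma\cap X^\circ$ avoids a neighborhood of $Y$, so it is compact. By \eqref{eq:saturated}, $\Sigma$ has finitely many irreducible components, and the image of each under $f$ is compact. By the maximum principle, each image is a point. Put $A=f(\Sigma)\cup\Sing V$.

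Over the connected manifold $V\setminus A$, the map $f|_{X^\circ}$ is a proper invariant submersion, hence is equivariantly locally trivial. Its fibres near the boundary are described by \eqref{eq:fold}. In $\U$, the tangent spaces of these fibres are spanned by $\g^\CC$, which gives the last assertion.

(iii) For $m\ge1$ this follows from Theorem~\ref{thm:HHMM}. For $m=0$, each $u\in\C$ descends by (ii) to a bounded holomorphic function on $V\setminus A$. This function extends over $A$, and we saw that it is smooth up to the boundary.
\end{proof}

This proves the first assertion of Theorem~\ref{thm:main}. It also shows that each component of $X^\circ$ maps onto $V$. In particular, each component accumulates at every orbit in $Y$.

\begin{lemma}\label{lem:peak}
For $p\in X_G$, multiplication by $h_p$ does not have the eigenvalue $1$ on $H^q_b(X)^G$ for $1\le q<n$, nor on $H^q(\VV)$ for $q\ge1$.
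\end{lemma}
\begin{proof}
If $\alpha$ is harmonic and $[h_p\alpha]=[\alpha]$, then $\|\alpha\|^2=(h_p^k\alpha,\alpha)$ for all $k$. The right side tends to zero by dominated convergence.
\end{proof}

\section{Bijectivity of the canonical map in higher degrees}\label{sec:proof}

We first prove the two assertions that hold for every group. We then compute the direct images of the sheaf of invariant CR functions for a torus, and deduce part (b).

Modifications are always proper. We use equivariant resolution and principalization in the analytic category \cite{BM,Wlo}, and the identity $Rb_*\OO=\OO$ for a modification $b$ between complex manifolds.

\subsection{Surjectivity}\label{subsec:surj}

Choose the resolution $\wt V$ to be the blow-up of an ideal cosupported on $\Sing V$. Principalizing its pullback gives an equivariant modification $b:\wt\U\to\U$, with $\wt\U$ smooth. It is an isomorphism outside $f^{-1}(\Sing V)$, and $f\circ b$ lifts to $\wt f:\wt\U\to\wt V$.

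The fields $J\xi_\U$ lift to $\wt\U$, so $b$ is transverse to $X^\circ$. Hence
\[
 \wt X=b^{-1}(X^\circ)\cup Y
\]
is a compact connected CR manifold. With the form $b^*\omega_0$ it satisfies Assumption~\ref{ass}, and its reduction is again $X_G$. The map $\wt f:\wt X\to\VV$ is CR.

\begin{proposition}\label{prop:surj}
For every $q$, one has $\Ran\varrho^q\subset\Ran\sigma^q$.
\end{proposition}
\begin{proof}
The case $q=0$ is Proposition~\ref{prop:f}. Let $\alpha$ be a closed $(0,q)$-form on $\VV$, with $q\ge1$. Since $b^*$ is an isomorphism on the cohomology of $\OO$, we can write $\wt f^*\alpha=b^*\beta+\bar\partial\gamma$ on $\wt\U$, with $\beta$ closed. By averaging, we may take $\beta$ and $\gamma$ invariant.

Let $\chi$ be the pullback of a compactly supported function on $V$ that equals one near $\Sing V$. The closed form $\wt f^*\alpha-\bar\partial(\chi\gamma)$ equals $b^*\beta$ near the exceptional set, so it descends to a smooth form on $\U$. Its restriction to $X^\circ$ equals $f^*\alpha$ near $Y$, and therefore extends smoothly to $X$. The map $\sigma$ sends it to the boundary restriction of $\alpha$.
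\end{proof}

\subsection{Injectivity in degree one}

The idea is to exponentiate a cohomology class to a CR line bundle. That bundle has a nonzero section, and the section rules out singularities of a primitive.

\begin{proposition}\label{prop:one}
The map $\sigma^1$ is injective.
\end{proposition}
\begin{proof}
Let $\alpha$ be a closed invariant $(0,1)$-form with $\sigma^1[\alpha]=0$. Subtracting an exact form, we may assume that $\sigma\alpha=0$. Lemma~\ref{lem:sections} gives an invariant function $s$ with $\db s=-s\alpha$ that does not vanish on some orbit in $Y$. On a local complex quotient, write $\alpha=\bar\partial a$. Then $se^a$ is holomorphic, and it is not identically zero by the identity theorem.

\emph{An extension principle.} Let $\Sigma\subset V$ be a proper analytic subset. Suppose that $u$ is an invariant function on $X^\circ\setminus f^{-1}(\Sigma)$ with
\begin{equation}\label{eq:exp}
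 \db u=\alpha,\qquad se^u=g\circ f,\qquad g\text{ meromorphic on }V.
\end{equation}
We claim that $u$ extends smoothly to $X^\circ$. On a local complex quotient, $u-a$ is holomorphic outside a proper analytic set. Its exponential is the nonzero meromorphic function $(g\circ f)/(se^a)$. The residues of $d\log e^{u-a}=d(u-a)$ vanish, because $u-a$ is single-valued. So this meromorphic function has neither zeros nor poles, and $u-a$ extends holomorphically. This proves the claim.

Let $\mathfrak a\subset\C$ be the annihilator of $[\alpha]$. It has no common zero on $Y$. Indeed, if $P$ is the characteristic polynomial of $h_p$ on $H^1_b(X)^G$, then $P(h_p\circ f)\in\mathfrak a$, and $P(1)\neq0$ by Lemma~\ref{lem:peak}.

\emph{The case $m\ge1$.} Take $0\ne c\in\mathfrak a$ and write $c\alpha=\db w$ with $w$ invariant. Since $\sigma\alpha=0$, both $w|_Y$ and $s|_Y$ descend to CR functions on $X_G$. Subtracting an element of $\C$, we arrange that $w|_Y=0$. Choose $g\in A^\infty(V)$ with $s=g\circ f$ on $Y$, and put $u=w/c$.

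The function $se^u-g\circ f$ is invariant and CR on $X\setminus\{c=0\}$, and it vanishes on $Y$. By \eqref{eq:uc} and the identity theorem, it vanishes identically. Hence $u$ extends smoothly to $X^\circ$.

Given $p\in X_G$, choose $c'\in\mathfrak a$ with $c'(p)\ne0$, and a corresponding $w'$ with $w'|_Y=0$. Then $c'w-cw'$ lies in $\C$ and vanishes on $Y$, so it is zero. Thus $u=w'/c'$ is smooth near the orbit over $p$. We conclude that $\alpha=\db u$ on $X$.

\emph{The case $m=0$.} Since $X_G$ is a real curve, a generic linear combination $c$ of finitely many suitable elements of $\mathfrak a$ has no zero on $Y$. Write $c\alpha=\db w$ and $u=w/c$. Then $u$ is smooth near $Y$. By Proposition~\ref{prop:f}(ii), $se^u=g\circ f$, where $g$ is holomorphic outside a finite set $\Sigma\subset V$.

The zeros of $g$ do not accumulate at $\Sigma$. Indeed, on each local complex quotient, $f$ is constant on the irreducible components of $\{se^a=0\}$. These components are locally finite, and $f^{-1}(\Sigma)$ is compact.

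Near each $\lambda\in\Sigma$ we may therefore write $g=z^ke^{\gamma_\lambda}$, with $\gamma_\lambda$ holomorphic on a punctured disc. Since $H^1(V^+,\OO)=0$, there is $\gamma\in\OO(V^+\setminus\Sigma)$ such that each $\gamma-\gamma_\lambda$ is holomorphic at $\lambda$. Now $u-\gamma\circ f$ satisfies \eqref{eq:exp}, and so extends to a smooth primitive of $\alpha$ on $X$.
\end{proof}

\subsection{Local models for torus actions}

In this subsection and the next, $G=T$ is a torus with Lie algebra $\mathfrak t$. Put $\XX=X^\circ/T$. Let $\OO_\XX$ be the sheaf on $\XX$ of germs, along orbits, of invariant holomorphic functions on $\U$. For an equivariant modification $b:\U'\to\U$, define $\XX'=b^{-1}(X^\circ)/T$ and $\OO_{\XX'}$ in the same way.

\begin{lemma}[Local model]\label{lem:model}
Let $x\in X^\circ$ have stabilizer $H$. Near the orbit of $x$ one has
\[
 \XX\simeq D\times(B/H),
\]
where $D$ is a real ball and $B$ is a ball in a unitary representation of $H$. The complex of invariant tangential forms is the $H$-invariant part of the total complex of $d_D+\bar\partial_B$. In particular, it is a fine resolution of $\OO_\XX$. The orbit has a basis of invariant Stein neighborhoods in $\U$. The same statements hold on every smooth equivariant modification of $\U$.
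\end{lemma}
\begin{proof}
We first show that the orbit is totally real. This is clear if $d=1$, so let $d\ge2$. Then $\U$ is connected. Regard $\mathfrak t^\CC$ as a space of holomorphic vector fields. By Lemma~\ref{lem:sections}, there are nonzero holomorphic functions $F_1,\dots,F_d$ on $\U$ with $\eta F_j=i\chi_j(\eta)F_j$ for $\eta\in\mathfrak t^\CC$, where the $\chi_j$ form a basis of $\mathfrak t^*$. The map $(f,F_1,\dots,F_d)$ has generic rank $n+1$.

Suppose that $\eta\in\mathfrak t^\CC$ vanishes at $x$. In suitable formal coordinates, the semisimple part of $\eta$ is $\sum a_kz_k\partial_{z_k}$. Put $\eta'=\sum\bar a_kz_k\partial_{z_k}$. An eigenfunction of $\eta$ with eigenvalue $a$ is an eigenfunction of the semisimple part with the same eigenvalue. It is therefore an eigenfunction of $\eta'$ with eigenvalue $\bar a$. It follows that $\eta'+\bar\eta$ annihilates $f$ and all the $F_j$, where $\bar\eta$ is the conjugate of $\eta$ in $\mathfrak t^\CC$. By the rank condition, $\bar\eta=-\eta'$, so $\bar\eta$ vanishes at $x$. Thus the isotropy algebra of $x$ in $\mathfrak t^\CC$ is $\mathfrak h^\CC$, and the orbit is totally real.

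Write $T=H^0\times T_1$ and $H=H^0\times F$, with $F\subset T_1$ finite. Linearize the action of $H$ at $x$, and take an $H$-invariant complex ball $B$ complementary to $\mathfrak t_1^\CC\cdot x$. The local action of $T_1^\CC$ identifies a neighborhood of the orbit with
\begin{equation}\label{eq:slice}
 (T_1\exp(iD')\times B)/F,
\end{equation}
where $D'$ is a ball in $\mathfrak t_1$. These neighborhoods are Stein.

Since $\mu(x)$ is nonzero and vanishes on $\mathfrak h$, the hypersurface $X^\circ$ is transverse to the factor $D'$. So, on the cover $T_1\exp(iD')\times B$, its quotient by $T_1$ is a graph over $D\times B$, with $D$ a ball in a hyperplane of $\mathfrak t_1$. The bundle $T^{0,1}X$ injects into the complexified tangent bundle of this graph, and its image annihilates the holomorphic coordinates of $B$. Comparing ranks, this image is $\CC TD\oplus T^{0,1}B$. The Poincar\'e and Dolbeault lemmas, averaged over $H$, give the resolution. On a smooth modification the same proof applies to the pulled-back functions.
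\end{proof}

\begin{lemma}[Modifications]\label{lem:modif}
Let $b:\U'\to\U$ be an equivariant modification with $\U'$ reduced. The map $\OO_\XX\to Rb_*\OO_{\XX'}$ has a left inverse in the derived category of sheaves of vector spaces. It is an isomorphism if $\U'$ is smooth. In particular, $H^q_b(X)^T\simeq H^q_b(\wt X)^T$ for every $q$.
\end{lemma}
\begin{proof}
Suppose first that $\U'$ is smooth. By Lemma~\ref{lem:model}, the germs of invariant $(0,\bullet)$-forms on $\U'$ form a fine resolution of $\OO_{\XX'}$. Hence the stalks of $R^jb_*\OO_{\XX'}$ are direct limits of the groups
\[
 H^j(b^{-1}(W),\OO)^T=H^j(W,\OO)^T,
\]
where $W$ runs through the invariant Stein neighborhoods of an orbit. This gives the isomorphism. In general, compose $b$ with an equivariant resolution of $\U'$.

For the last assertion, consider the pullback of invariant tangential forms from $X$ to $\wt X$. It is a map of complexes of fine sheaves on $X/T$. It is an isomorphism near $Y/T$ and a quasi-isomorphism on $\XX$.
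\end{proof}

\subsection{Direct images across the exceptional fibres}

By Lemma~\ref{lem:modif}, we may replace $X$ by $\wt X$. We thus assume that $f$ lifts to a CR map $\wt f:X\to\VV$, and we let $\U$ be the collar of this new $X$. The induced map $\wt f:\XX\to\wt V$ is proper.

We need geometric flattening for maps that are not proper.

\begin{theorem}[Mathieu, Barlet]\label{thm:flat}
Let $g:M\to S$ be a surjective holomorphic map of connected complex manifolds. Suppose that its fibres have pure dimension $d$ outside a nowhere dense analytic set $S_0\subset S$. Suppose also that, for every compact $K\subset S$, some compact subset of $M$ meets every irreducible component of every fibre over $K$, and of every cycle that is a limit of fibres over $K\setminus S_0$. Then there is a modification $S'\to S$ such that all fibres of the strict transform of $g$ have pure dimension $d$.
\end{theorem}

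This is the flattening theorem for strongly quasi-proper maps \cite{Mathieu,Bar08,Bar15}. To match the formulation there, recall that the generic fibres have locally bounded volume \cite{Bar80}. By \cite[\S~2.1]{Bar15}, the hypothesis then makes the generic fibres over $K$ relatively compact in the space of cycles of finite type. This is strong quasi-properness.

Consider the map $\gamma=\mu/|\mu|:\XX\to S^{d-1}$. In the coordinates \eqref{eq:fold}, $\mu$ vanishes at $t=0$ and $\partial\mu/\partial t$ is invertible. So $\gamma$ is a homotopy equivalence on the fibres near the boundary, and hence on all fibres over $V\setminus A$. Multiplying the classes pulled back by $\gamma$ with functions from $\wt V$ gives maps
\[
 \kappa:H^j(S^{d-1},\CC)\otimes\OO_{\wt V}\longrightarrow R^j\wt f_*\OO_\XX .
\]

\begin{proposition}\label{prop:direct}
The map $\kappa$ is an isomorphism for every $j$.
\end{proposition}
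\begin{proof}
\emph{Step 1: flattening.} Fibres of $\wt f:\U\to\wt V$, and limits of fibres, are $T$-invariant. By \eqref{eq:saturated}, their irreducible components over a compact set $K$ meet the compact set $X^\circ\cap\wt f^{-1}(K)$. So Theorem~\ref{thm:flat} applies to each of the one or two components of $\U$.

Further modifications of the base preserve its conclusion. We obtain a modification $\beta:V'\to\wt V$ with $V'$ smooth, and a normal crossing divisor $E\subset V'$ whose complement is identified with an open subset of $V\setminus A$. Let $\U'$ be the normalized strict transform. The map $f':\U'\to V'$ has fibres of pure dimension $d$. We first prove that the analogous map
\[
 \kappa':H^j(S^{d-1},\CC)\otimes\OO_{V'}\longrightarrow R^jf'_*\OO_{\XX'}
\]
is an isomorphism.

Fix $y\in V'$. Choose coordinates $y_0,\dots,y_m$ centred at $y$, with $E\subset\{y_0\cdots y_m=0\}$. For a small polydisc $\Delta$, let $\Delta^*$ be the complement of the coordinate hyperplanes. Let $\widehat\Delta$ be the universal cover of $\Delta^*$, with deck group $\Lambda=\mathbb Z^{m+1}$. Write $\XX'_y$ for the compact fibre of $\XX'$ over $y$.

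\emph{Step 2: local quotients.} Take a point of $\XX'_y$, and use \eqref{eq:slice} at its image in $\XX$. The point then has a neighborhood $D\times(B'/H')$. Here $B'$ is a neighborhood of a point $x'$ in the normalized strict transform of $B$, and $H'\subset H$ is the stabilizer of $x'$. The group $H'$ contains $H^0$, because $B'\to B\times V'$ has finite fibres. Put $h=\dim H'$. The fibres of $f'|_{B'}$ have pure dimension $h$.

Embed $B'$ equivariantly as a closed subspace of a ball $\mathbb B$ in a unitary representation of $H'$, with $x'=0$. Let $\varpi:B'\to Q$ be the analytic Hilbert quotient. We recall its properties \cite{Heinzner}. The space $Q$ is normal, and its local ring at $\varpi(x')$ is $\OO_{B',x'}^{H'}$. The map $\varpi$ is surjective and sends invariant neighborhoods of $x'$ to neighborhoods of $\varpi(x')$. It extends to the saturation $H'^{\,\CC}B'$, which meets $\mathbb B$ in $B'$, and each fibre of the extension contains exactly one closed orbit.

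Write $f'=\varphi\circ\varpi$. Over $\Delta^*$, the group $H'$ acts freely. Since it is abelian and the action is linear, $H'^{\,\CC}$ also acts freely there. So the generic fibres of $\varpi$ have dimension at least $h$, and by semicontinuity all its fibres do. A curve in a fibre of $\varphi$ would then give a fibre of $f'|_{B'}$ of dimension greater than $h$. Hence, after shrinking, $\varphi:Q\to\Delta$ is a finite branched covering.

The covering is unramified over $\Delta^*$. Indeed, $f'$ is a submersion there, so $\varphi$ has a local section through each point of $Q^*=\varphi^{-1}(\Delta^*)$, and $Q$ is locally irreducible.

Over $Q^*$ all orbits have dimension $h$, so they are all closed. Each fibre of $\varpi$ over $Q^*$ is thus the intersection of $\mathbb B$ with a single orbit $H'^{\,\CC}z$. Its quotient by $H'$ is
\[
 \{\xi\in\mathfrak h:|\exp(i\xi)z|<\text{radius of }\mathbb B\},
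\]
which is convex. Therefore
\begin{equation}\label{eq:contractible}
 D\times(B'/H')\longrightarrow Q\quad\text{is a submersion with contractible fibres over }Q^*.
\end{equation}
Shrinking $D$ and $\mathbb B$, and then $\Delta$, gives a basis of neighborhoods with this property.

\emph{Step 3: nearby cycles.} Let $\iota:\XX'\times_{V'}\widehat\Delta\to\XX'$ be the projection, and put $\Psi=(\iota_*\CC)|_{\XX'_y}$. The space $Q\times_\Delta\widehat\Delta$ is a finite disjoint union of copies of the contractible space $\widehat\Delta$. By \eqref{eq:contractible}, the sheaves $R^i\iota_*\CC$ vanish on $\XX'_y$ for $i>0$. The stalk of $\Psi$ is the space of functions on the finite set of these copies, which $\Lambda$ permutes.

For $a\in(\mathbb Q\cap[0,1))^{m+1}$, let $\Psi_a\subset\Psi$ consist of the sections $e$ for which $e\,y^a$ is $\Lambda$-invariant. Since $\Lambda$ acts on each stalk through a finite group, $\Psi=\bigoplus_a\Psi_a$. We claim that multiplication gives an isomorphism
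\begin{equation}\label{eq:puiseux}
 \bigoplus_a\Psi_a\otimes y^a\OO_{V',y}\ \overset\sim\longrightarrow\ \OO_{\XX'}|_{\XX'_y}.
\end{equation}
By normality, a germ of holomorphic function on $Q$ is the same as a bounded, $\Lambda$-invariant holomorphic function on $Q\times_\Delta\widehat\Delta$, for small $\Delta$. Expand it in a basis of eigenvectors of the stalk of $\Psi$. The coefficient of $e\in\Psi_a$ is $y^ag$, with $g$ holomorphic on $\Delta^*$. Since $0\le a_i<1$, this coefficient is bounded near $y$ exactly when $g$ extends holomorphically. This proves \eqref{eq:puiseux}.

The map $f':\XX'\to V'$ is proper, and $\XX'\times_{V'}\widehat\Delta$ is a sphere bundle over $\widehat\Delta$. Hence
\[
 H^j(\XX'_y,\Psi)=\varinjlim_\Delta H^j(\XX'\times_{V'}\widehat\Delta,\CC)=\gamma^*H^j(S^{d-1},\CC).
\]
These classes come from the constant subsheaf $\CC\subset\Psi_0$. Cohomology on a compact space commutes with direct sums. So $\Psi_0$ has the cohomology of $S^{d-1}$, and every other $\Psi_a$ is acyclic. By \eqref{eq:puiseux}, $\kappa'$ is an isomorphism at $y$.

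\emph{Step 4: descent to $\wt V$.} Consider the composition
\[
 H^j(S^{d-1},\CC)\otimes\OO_{\wt V}\xrightarrow{\ \kappa\ }R^j\wt f_*\OO_\XX\longrightarrow R^j(\beta f')_*\OO_{\XX'}.
\]
It is an isomorphism, by Step~3 and the identity $R\beta_*\OO_{V'}=\OO_{\wt V}$. The second arrow is injective by Lemma~\ref{lem:modif}. Hence $\kappa$ is an isomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The assertion on functions is Proposition~\ref{prop:f}. Part (a) follows from it, from Propositions~\ref{prop:surj} and~\ref{prop:one}, and from (F3).

We prove (b) first for a torus $T$. As above, we may assume that $f$ lifts to $\wt f:X\to\VV$. The pullback $\wt f^*$ is injective on forms. Put
\[
 K^\bullet=\Omega^{0,\bullet}(X)^T\big/\wt f^*\Omega^{0,\bullet}(\VV),\qquad
 K_c^\bullet=\Omega_c^{0,\bullet}(X^\circ)^T\big/\wt f^*\Omega_c^{0,\bullet}(\wt V),
\]
where the subscript $c$ denotes compact support. Thus $K_c\subset K$. By Lemma~\ref{lem:model} and Proposition~\ref{prop:direct}, $K_c$ is the complex of compactly supported sections of a complex of fine sheaves on $\wt V$ whose only nonzero cohomology sheaf is $\OO_{\wt V}$, in degree $d-1$. So (F3) gives
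\begin{equation}\label{eq:compact}
 H^j(K_c)=H_c^{j-d+1}(\wt V,\OO)=0\qquad\text{for }j<m+d=n.
\end{equation}

We claim that $H^q(K)=0$ for $q<n$. Consider the exact sequence
\[
 H^q(\VV)\longrightarrow H^q_b(X)^T\longrightarrow H^q(K)\longrightarrow H^{q+1}(\VV),
\]
whose first arrow is bijective for $q=0$. By Lemma~\ref{lem:hodge} and (F2), $H^q(K)$ is finite-dimensional for $q<n$. It is a module over the functions holomorphic near $\overline V$. By Lemma~\ref{lem:peak}, no $h_p$ has the eigenvalue $1$ on it.

Suppose that $q<n$ is the smallest degree with $H^q(K)\ne0$. The coordinates $z_1,\dots,z_N$ of $\CC^N$ have a common eigenvector in $H^q(K)$, with eigenvalue $\lambda\in\CC^N$. We have $\lambda\notin\partial V$. Otherwise, Cartan's Theorem~B would give $h_\lambda-1=\sum(z_i-\lambda_i)g_i$ near $\overline V$, and $h_\lambda$ would fix the eigenvector.

For $C=K$, $K_c$ or $K/K_c$, let $\operatorname{Kos}(C)$ be the total complex of $C\otimes\Lambda^\bullet\CC^N$, with the additional differential $\sum(z_i-\lambda_i)e_i\wedge$. By the minimality of $q$, the group $H^q(\operatorname{Kos}(K))$ is the joint eigenspace for $\lambda$ in $H^q(K)$, so it is nonzero.

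On the other hand, the terms of $K/K_c$ are modules over the germs of smooth functions along $\partial V$, where $z\neq\lambda$. Contraction with $(\overline{z-\lambda})/|z-\lambda|^2$ is then a contracting homotopy for the additional differential. Thus $\operatorname{Kos}(K/K_c)$ is acyclic, and
\[
 H^q(\operatorname{Kos}(K))=H^q(\operatorname{Kos}(K_c))=0
\]
by \eqref{eq:compact}. This contradiction proves the claim.

It follows that $\wt f^*:H^q(\VV)\to H^q_b(X)^T$ is surjective for $q<n$. The composition $\sigma^q\wt f^*=\varrho^q$ is injective by (F2) and (F3). Hence $\wt f^*$ is bijective, and $\sigma^q$ is injective with image $\Ran\varrho^q$.

Finally, let $G$ have identity component $T$, and put $\Gamma=G/T$. Then $X_T\to X_G$ is a Galois covering with group $\Gamma$. The map $\sigma^q$ for $G$ is the $\Gamma$-invariant part of the map for $T$, so it is injective for $q<n$. Let $V_T$ be the filling for $T$, so that $V=V_T/\Gamma$, and let $\wt V_T$ be an equivariant resolution. The space $\wt V_T/\Gamma$ is a modification of $V$ with quotient singularities, which are rational. For $1\le q<n$ we obtain
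\[
 H^q_b(X)^G\simeq H^q(\wt V_T,\OO)^\Gamma\simeq H^q(\wt V,\OO).
\]
The inclusion of Proposition~\ref{prop:surj} is therefore an equality, by comparison of dimensions. Formula \eqref{eq:main} follows from (F2) and (F3).\qed

\section{Holomorphic quantization}\label{sec:hol}

Let $(M,L)$ be as in Corollary~\ref{cor:line}, with $d\ge1$ and $\dim M\ge2$. The unit circle bundle $X=S(L^*)$ satisfies Assumption~\ref{ass}, and $X_G=S(L_G^*)$; see \cite[\S~4.2]{HHMM}. For each $k\in\mathbb Z$, the weight-$k$ parts of the tangential complexes under fibre rotation are the Dolbeault complexes of $L^k$ and $L_G^k$. They are direct summands, and the weight-$k$ part of $\sigma^q$ is the canonical map
\[
 A^q_k:H^q(M,L^k)^G\longrightarrow H^q(M_G,L_G^k).
\]

\begin{proof}[Proof of Corollary~\ref{cor:line}]
Finite groups are treated by descent, so let $d\ge1$. We may assume that $q\le\dim M$. We stabilize as in \cite[\S~4.3]{HHMM}. Replace $(M,L)$ by $(M\times\PP^a,L\boxtimes\OO(1))$, with $a>\dim M$ and the trivial action on the second factor. The new reduced base has dimension greater than $q$.

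For $k\ge0$, the K\"unneth formula identifies the new canonical map with the tensor product of $A^q_k$ and the identity of $H^0(\PP^a,\OO(k))\ne0$. The assertions now follow from Theorem~\ref{thm:main}.
\end{proof}

\section{Explicit examples}\label{sec:examples}

We prove Theorem~\ref{thm:counter} with a circle bundle. Its base is a blow-up of $M_0\times\PP^m$, where $M_0$ is a compactification of $G^\CC$.

For an equivariant holomorphic line bundle $L$ with an invariant metric, put
\[
 \langle\nu_L(x),\xi\rangle=-\frac d{dt}\Big|_{t=0}\log|\exp(it\xi)\ell|^2,\qquad 0\ne\ell\in L_x .
\]
Up to a nonzero constant factor, $\nu_L$ is the Kostant moment map. It is additive under tensor products. Wherever an invariant section $s$ is nonzero, $\langle\nu_L,\xi\rangle$ is the derivative of $-\log|s|^2$ along the flow of $i\xi$.

\subsection{A line bundle on a group compactification}

Let $G$ be connected and nonabelian. Fix a maximal torus of rank $l$, a closed Weyl chamber $\mathfrak C\subset\mathfrak t$, and a simple root $\alpha$. Choose a smooth fan with support $\mathfrak C$ that has a maximal cone $\tau_0$ with $\alpha>0$ on $\tau_0\setminus\{0\}$.

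This fan defines a smooth compactification $M_0$ of $G^\CC$, equivariant under left and right multiplication \cite[\S~6.2]{BK}. Its boundary divisors $D_i$ correspond to the primitive generators $\rho_i$ of the rays. We need the following local description.

Let $\tau$ be a maximal cone, and let $\chi_1,\dots,\chi_l$ be the basis of characters dual to its generators. There is an open subset $U\times\CC^l\times U^-$ of $M_0$, where $U$ and $U^-$ are opposite maximal unipotent subgroups. In it, the boundary divisors are the coordinate hyperplanes of $\CC^l$, and
\[
 \exp(i\xi)=\bigl(1,(e^{-\chi_j(\xi)})_j,1\bigr),\qquad\xi\in\mathfrak t.
\]
Left multiplication by $\exp(i\xi)$ scales the $j$-th coordinate of $\CC^l$ by $e^{-\chi_j(\xi)}$. It scales the root space of $U$ for a positive root $\alpha'$ by $e^{-\alpha'(\xi)}$, and it acts trivially on $U^-$. The left orbit of $(1,0,1)$ is a full flag variety, tangent to $U$.

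We let $G$ act on the left. Let $z$ be the point $(1,0,1)$ for the cone $\tau_0$, and let $Z_0$ be its orbit. Let $\psi$ be the piecewise linear function on $\mathfrak C$ that equals $\alpha$ on $\tau_0$ and equals $1$ on all other generators. Then $\psi>0$ on $\mathfrak C\setminus\{0\}$. Put
\[
 L_0=\OO\Bigl(\sum_i\psi(\rho_i)D_i\Bigr),
\]
and let $s_0$ be its canonical invariant section.

The element $\exp(i\xi)$ acts on the fibre $L_{0,z}$ by $e^{-\alpha(\xi)}$. Hence $L_0|_{Z_0}$ is, equivariantly, the relative tangent bundle of the $\PP^1$-fibration of $Z_0$ associated with $\alpha$. By relative duality,
\begin{equation}\label{eq:bott}
 H^1(Z_0,L_0^{-1})=\CC\ \text{ with trivial action},\qquad H^j(Z_0,L_0^{-1})=0\quad(j\ne1).
\end{equation}

\begin{lemma}\label{lem:metric}
The bundle $L_0$ has an invariant metric whose moment map $\nu_0$ vanishes exactly on $G\subset G^\CC$, and whose curvature is positive near $G$.
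\end{lemma}
\begin{proof}
Start with a $G\times G$-invariant metric. It is determined by the $\operatorname{Ad}$-invariant function $\Phi(\xi)=-\log|s_0|^2(\exp i\xi)$ on $\g$. We have $\langle\nu_0(\exp i\xi),\xi\rangle=d\Phi_\xi(\xi)$.

On each maximal cone,
\[
 \Phi(\xi)=2\psi(\xi)+g\bigl(e^{-\chi_1(\xi)},\dots,e^{-\chi_l(\xi)}\bigr)
\]
with $g$ smooth on $\CC^l$. Since $te^{-t}$ is bounded for $t\ge0$, we get $d\Phi_\xi(\xi)=2\psi(\xi)+O(1)$. Thus $d\Phi_\xi(\xi)\ge c|\xi|$ for $|\xi|\ge t_0$, with some $c,t_0>0$.

Replace $\Phi$ by $\eta(|\xi|)(\Phi+C)+(1-\eta(|\xi|))|\xi|^2$. Here $\eta$ increases from $0$ to $1$ on $[t_0,t_0+1]$, and $C$ is so large that $\Phi+C\ge|\xi|^2$ on that shell. This defines a new smooth metric, for which $d\Phi_\xi(\xi)>0$ whenever $\xi\ne0$. So $\nu_0\neq0$ on $G^\CC\setminus G$. Moreover $|\nu_0|\ge c$ near infinity in $G^\CC$, and hence on the boundary of $M_0$. Finally, $|\xi|^2$ is strictly plurisubharmonic near the totally real submanifold $G$.
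\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

Let $Z_1$ be a smooth hypersurface of degree $e$ in a linear subspace $\PP^{q-1}\subset\PP^m$. Put $Z=Z_0\times Z_1$. Let $b:M\to M_0\times\PP^m$ be the blow-up of $Z$, with exceptional divisor $E$. Define
\[
 L_1=L_0\boxtimes\OO(1),\qquad L=b^*L_1\otimes\OO(E).
\]
The group acts trivially on $(\PP^m,\OO(1))$, which carries the Fubini--Study metric.

\emph{The metric.} Give $\OO(E)$ an invariant metric that is induced along $E$ by an invariant Hermitian metric on the normal bundle of $Z$. Let $\nu_E$ be its moment map.

Take $\xi$ in the interior of $\tau_0$. The flow $\exp(it\xi)$, $t\ge0$, contracts or fixes each weight space of the tangent space at a point of $\{z\}\times Z_1$. So on the fibres of $E$ over these points we have
\[
 \langle\nu_E,\xi\rangle\ge0,\qquad\langle\nu_0,\xi\rangle=2\alpha(\xi)>0.
\]
By equivariance, $\nu_0+\theta\nu_E\ne0$ on all of $E$, for every $\theta\in[0,1]$. Put $\delta=|s_E|^2$, where $s_E$ is the canonical section. By compactness, the same nonvanishing holds on $\{\delta\le\varepsilon\}$ for some $\varepsilon>0$.

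Choose a smooth concave function $\chi$ with $\chi(t)=t$ near $0$ and $\chi$ constant for $t\ge\varepsilon$. Multiply the metric of $\OO(E)$ by $\chi(\delta)/\delta$. The moment map of $L$ becomes
\[
 \nu_0+\theta\nu_E,\qquad\theta=\delta\chi'(\delta)/\chi(\delta)\in[0,1],
\]
and $\theta=0$ where $\delta\ge\varepsilon$. Its zero level is therefore exactly $P=G\times\PP^m$.

Near $P$, the section $s_E$ has constant norm, so $L$ has positive curvature there by Lemma~\ref{lem:metric}. The action on $P$ is free, and the reduction is $(\PP^m,\OO(1))$. Thus $X=S(L^*)$ satisfies Assumption~\ref{ass}, and $X_G=S^{2m+1}$.

\emph{The cohomology.} We have $Rb_*L^{-1}=L_1^{-1}\otimes\mathcal I_Z$. All cohomology groups of $L_1^{-1}$ vanish, because those of $\OO_{\PP^m}(-1)$ do. With \eqref{eq:bott}, this gives equivariant isomorphisms
\[
 H^q(M,L^{-1})\simeq H^{q-1}(Z,L_1^{-1})\simeq H^{q-2}(Z_1,\OO(-1))\simeq H^{q-1}\bigl(\PP^{q-1},\OO(-1-e)\bigr).
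\]
The last space has dimension $\binom e{q-1}$, and $G$ acts trivially on it. By Section~\ref{sec:hol}, it is the weight $-1$ summand of $H^q_b(X)^G$. The map $\sigma^q$ sends it to $H^q(\PP^m,\OO(-1))=0$.\qed

\medskip
In the simplest case, $G=SO(3)$ and one may take $M_0=\PP^3$, the projective space of $2\times2$ matrices, with $L_0=\OO(2)$. The orbit $Z_0$ is the line of matrices with a given kernel. For $q=2$ and $e=1$, the extra class comes from $H^1(\PP^1,K_{\PP^1})$. The bundle $L$ has negative degree on the lines in the fibres of $E\to Z$, so $X$ is not pseudoconvex.

\end{document}
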